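\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{3mm}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hs}{e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Milnor number of a plane branch via Euler's identity]{The Milnor number of a plane branch with tame semigroup via Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Hefez, Rodrigues and Salom\~ao proved that the Milnor number of a plane branch equals the conductor of its semigroup of values whenever no minimal generator of the semigroup is divisible by the characteristic. We give a short and elementary proof of this theorem, by evaluating Euler's identity for a weighted initial form at each root of the polar curve. The same computation gives the converse, conjectured by those authors, for all branches whose multiplicity is not divisible by the characteristic.
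\medskip

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geqslant 0$, and let $\M$ be the maximal ideal of $\R=k[[X,Y]]$. We write $I(f,h)=\dim_k \R/\langle f,h\rangle$ for the intersection multiplicity of two series. To an irreducible $f\in\M^2$ one attaches the Jacobian and Tjurina ideals
\[
J(f)=\langle f_X,f_Y\rangle, \qquad T(f)=\langle f,f_X,f_Y\rangle,
\]
and the two Milnor numbers
\[
\mu(f)=\dim_k \R/J(f), \qquad \tmu(f)=\hs(T(f)),
\]
where $\hs$ denotes the Hilbert-Samuel multiplicity. The second one, introduced in \cite{HRS1}, does not change when $f$ is multiplied by a unit. The first one may change, and $f$ is called {\em $\mu$-stable} if it does not.

The finite values of $I(f,h)$, for $h\in\R$, form the {\em semigroup of values} $S(f)$. Its {\em conductor} $c(f)$ is the least integer $c$ such that $c+\mathbb N\subset S(f)$. In characteristic zero one has $\mu(f)=c(f)$ (cf. \cite{Mi}, \cite{Ri}), but in positive characteristic this may fail even for a cusp.

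\begin{example}
Let $p=3$ and $f=Y^2-X^3$. Then $S(f)=\langle 2,3\rangle$ and $c(f)=2$, whereas $\mu(f)=\infty$ and $\mu((1+X)f)=\tmu(f)=3$.
\end{example}

The inequality $\mu(f)\geqslant c(f)$ always holds, by Deligne's theorem on vanishing cycles (\cite{De}, see also \cite{MH-W}). Hefez, Rodrigues and Salom\~ao (\cite{HRS1}, Theorem 5.4, published in \cite{HRS2}) showed that $\mu(f)=\tmu(f)=c(f)$ if $p$ divides none of the minimal generators $v_0,\ldots,v_g$ of $S(f)$. Their proof, which builds on work of Jaworski, takes the lower bound from Deligne. For the upper bound it puts $f$ in polynomial form by Levinson's theorem, and then constructs elements of $J(f)$ with prescribed values and bounded degree. This requires an induction on $g$ through the approximate roots of $f$, with a possibly infinite reduction process at each stage.

Shorter arguments are known when $p$ is large. Nguyen \cite{Ng} treated the case $p>c(f)+v_0-1$. Garc\'{\i}a Barroso and P{\l}oski obtained the equality $\mu(f)=c(f)$, together with the converse statement, first for $p>v_0$ in \cite{GB-P1} and then for $p>\max_i e_{i-1}/e_i$ in \cite{GB-P2}, where $e_i=\gcd(v_0,\ldots,v_i)$. A conjectural extension to reduced curves was proposed by Artal Bartolo and Cassou-Nogu\`es \cite{AB-CN}.

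The papers \cite{GB-P1} and \cite{GB-P2} are the closest to this one, and we take our plan from them. It consists in comparing $f$ with $Xf_X$ on the polar curve $f_Y=0$, as in Teissier's lemma \cite{Te}, and in using the values of the polar quotients found by Merle \cite{Me}. There the comparison is made by differentiating along the branches of the polar. This requires their multiplicities to be prime to $p$, which is the reason for the lower bounds on $p$. Our contribution is to avoid that differentiation. Given a root of $f_Y$, we center the coordinates at the nearest root of $f$, which is an ordinary Puiseux series, and apply Euler's identity there. The ramification of the polar then plays no role, and no lower bound on $p$ is needed.

In Section 2 we state the resulting relation between $f$ and $Xf_X$ and deduce the theorem from it. The relation is proved in Section 3. Besides Weierstrass preparation and Puiseux parametrization, the equality $\mu(f)=c(f)$ will use only two classical formulas, due to Dedekind and to Zariski. In particular, the theorems of Deligne and Levinson are not used.

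\section{Milnor number and polar roots of a plane branch}

Let $f\in\M^2$ be irreducible, and let $v_0<\cdots<v_g$ be the minimal generators of $S(f)$. Put $n=v_0=\mult(f)$ and $e_i=\gcd(v_0,\ldots,v_i)$, so that every $e_i$ divides $n$. Following \cite{HRS1}, we say that $S(f)$ is {\em tame} if $p\nmid v_0v_1\cdots v_g$. This always holds when $p=0$.

\begin{theorem}[Main Theorem; Hefez, Rodrigues and Salom\~ao]\label{main}
Let $f\in\M^2$ be irreducible, with $S(f)$ tame. Then $\mu(f)=\tmu(f)=c(f)$, and $f$ is $\mu$-stable.
\end{theorem}

For the moment, assume only that $p\nmid n$. A linear change of coordinates preserves $\mu(f)$, $\tmu(f)$ and $S(f)$, so we may suppose that $I(f,X)=n$. In this situation {\em Dedekind's formula} reads
\begin{equation}\label{dedekind}
I(f,f_Y)=c(f)+n-1
\end{equation}
(cf. \cite{Go}, Theorem 12, or \cite{GB-P1}, Lemma 3.1).

Put $X=t^n$. Let $K$ be an algebraic closure of $k((t))$, and let $\ord\colon K\to\mathbb Q\cup\{\infty\}$ be the valuation extending the order in $t$. For $h\in\R$ and $z\in K$ of positive order, we write $h(z)$ for $h(t^n,z)$. This series converges in the complete field $k((t))(z)$.

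Since $p\nmid n$, the series $f_Y(0,Y)$ has order $n-1$. Hence $f_Y$ is a unit times a Weierstrass polynomial of degree $n-1$ in $Y$. The roots $z_1,\ldots,z_{n-1}\in K$ of this polynomial, listed with multiplicities, will be called the {\em polar roots} of $f$. They have positive order, and
\begin{equation}\label{norm}
n\,I(h,f_Y)=\sum_{j=1}^{n-1}\ord h(z_j), \qquad \hbox{for all } h\in\R.
\end{equation}
Indeed, multiplication by $h$ on the free $k[[X]]$-module $\R/\langle f_Y\rangle$ has determinant $\prod_j h(z_j)$, and the length of its cokernel is the order in $X$ of this determinant. No separability is required here.

Theorem \ref{main} will follow from the next result, whose proof is the subject of Section 3.

\begin{theorem}\label{key}
Let $f\in\M^2$ be irreducible, with $I(f,X)=\mult(f)=n$ and $p\nmid n$. Let $z$ be a polar root of $f$, and put $N=\ord f(z)$. Then
\begin{enumerate}[{\rm (i)}]
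\item $N=e_{q-1}v_q$ for some $q\in\{1,\ldots,g\}$;
\item $\ord\big(nXf_X(z)-Nf(z)\big)>N$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}:} Let $z$ be a polar root. Since $S(f)$ is tame, (i) shows that both $n$ and $N$ are nonzero in $k$. So (ii) gives $\ord\big(Xf_X(z)\big)=\ord f(z)$. Summing over the polar roots and using (\ref{norm}) and (\ref{dedekind}), we get
\[
(n-1)+\mu(f)=I(Xf_X,f_Y)=I(f,f_Y)=c(f)+n-1.
\]
Thus $\mu(f)=c(f)$. For every unit $u$ one has $S(uf)=S(f)$, so what we have just proved gives $\mu(uf)=c(f)$. Hence $f$ is $\mu$-stable, and $\tmu(f)=c(f)$ by the lemma below. \cqd

The lemma is the observation, made in Section 3 of \cite{HRS1}, that $\tmu(f)$ is the Milnor number of a suitable equation of the branch. We include a direct proof.

\begin{lemma}
If $f\in\M^2$ and $\mu(f)<\infty$, then $\tmu(f)=\mu(uf)$ for some unit $u$.
\end{lemma}

\pf The ideal $T=T(f)$ is $\M$-primary. Two general $k$-linear combinations of $f,f_X,f_Y$ therefore generate a reduction $Q$ of $T$, that is, $T^{r+1}=QT^r$ for some $r$ (cf. \cite{Ma}, Theorem 14.14). As the combinations are general, Gaussian elimination gives $Q=\langle f_X+af,\,f_Y+bf\rangle$ with $a,b\in k$.

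Take $u=1+aX+bY$. The partial derivatives of $uf$ are congruent to these two generators modulo $\M T$. So $J(uf)\subset T$ and $T^{r+1}=J(uf)T^r+\M T^{r+1}$, and $J(uf)$ is a reduction of $T$ by Nakayama's lemma. A reduction of $T$ is $\M$-primary with the same multiplicity as $T$, and the multiplicity of a parameter ideal of $\R$ is its codimension (cf. \cite{Ma}, Theorems 14.13 and 17.11). Hence $\hs(T)=\hs(J(uf))=\mu(uf)$. \cqd

It is conjectured in \cite{HRS1} that $\mu(f)=c(f)$ only if $S(f)$ is tame. Theorem \ref{key} settles this when $p\nmid n$, which extends Theorem 4.1 of \cite{GB-P2}. We do not treat the conjecture when $p\mid n$.

\begin{corollary}
Let $f\in\M^2$ be irreducible, with $p\nmid\mult(f)$. Then $\mu(f)\geqslant c(f)$, and equality holds if and only if $S(f)$ is tame.
\end{corollary}

\pf By Theorem \ref{key}, every polar root $z$ satisfies $\ord\big(Xf_X(z)\big)\geqslant\ord f(z)$, with strict inequality exactly when $p$ divides $\ord f(z)$. Summing as before, we get $\mu(f)\geqslant c(f)$, with equality exactly when $p$ divides none of the integers $\ord f(z_j)$.

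It remains to see that each $e_{q-1}v_q$ occurs among these integers. By Merle's theorem, which holds when $p\nmid n$ (cf. \cite{GB-P2}, Theorem 4.2 and Corollary 2.2), for each $q\in\{1,\ldots,g\}$ there is an irreducible factor $h$ of $f_Y$ with $I(f,h)/I(X,h)=e_{q-1}v_q/n$. The roots of $h$ are conjugate over $k((X))$, so $f$ has the same order at all of them. By the analogue of (\ref{norm}) for this factor, that order is $e_{q-1}v_q$. \cqd

The following curve, taken from \cite{GB-P2}, Example 2.6, shows that a polar root need not be a Puiseux series, even when the semigroup is tame.

\begin{example}
Let $p>2$ and $f=Y^{p+1}+X^{p+1}Y+X^{p+2}$, so that $S(f)=\langle p+1,p+2\rangle$. The only root $z$ of $f_Y=Y^p+X^{p+1}$ is inseparable over $k((X))$, so it cannot be differentiated with respect to $X$. Here $f(z)=X^{p+2}$ and $N=(p+1)(p+2)$. One finds
\[
nXf_X(z)-Nf(z)=X^{p+1}z,
\]
which has order greater than $N$, as Theorem \ref{key} predicts.
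\end{example}

\section{Proof of Theorem \ref{key}}

We first recall the classical description of the roots of $f$. In the normalization of $\R/\langle f\rangle$, the class of $X$ has order $n$. Since $p\nmid n$, it is the $n$-th power of a uniformizer. So the branch has a primitive parametrization $X=t^n$, $Y=y(t)=\sum_{i\geqslant n}a_it^i$, and
\begin{equation}\label{factor}
f(t^n,Y)=(\hbox{unit})\cdot\prod_{\zeta^n=1}\big(Y-y(\zeta t)\big)
\end{equation}
in $k[[t,Y]]$, where the $n$ series $y(\zeta t)$ are distinct.

The {\em characteristic exponents} $\beta_1<\beta_2<\cdots$ are defined by letting $\beta_q$ be the least $i$ with $a_i\neq0$ that is not divisible by $\gcd(n,\beta_1,\ldots,\beta_{q-1})$. They are the same for all the $y(\zeta t)$. There are $g$ of them, one has $\gcd(n,\beta_1,\ldots,\beta_q)=e_q$, and they determine the generators of $S(f)$ by {\em Zariski's formula}
\begin{equation}\label{zariski}
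e_{q-1}v_q=\sum_{i=1}^{q-1}(e_{i-1}-e_i)\beta_i+e_{q-1}\beta_q, \qquad q=1,\ldots,g
\end{equation}
(cf. \cite{Za}, Chapter II, and \cite{Ca}, Chapters III and IV; see also Remark \ref{textbook}).

Put $d_\zeta=y(t)-y(\zeta t)=\sum_i a_i(1-\zeta^i)t^i$. Then $d_1=0$, and $\ord d_\zeta=\beta_q$ for the $e_{q-1}-e_q$ roots of unity such that $\zeta^{e_{q-1}}=1\neq\zeta^{e_q}$. Consequently,
\begin{equation}\label{count}
\#\{\zeta;\ \ord d_\zeta>\rho\}\in\{e_0,\ldots,e_g\}, \qquad \hbox{for all } \rho\in\mathbb Q,
\end{equation}
and (\ref{zariski}) may be written as
\begin{equation}\label{sum}
e_{q-1}v_q=\sum_{\zeta^n=1}\min\{\beta_q,\ord d_\zeta\}.
\end{equation}

\begin{remark}\label{textbook}
Zariski's formula is often stated over $\mathbb C$, so we recall why its usual proof needs only $p\nmid n$. Define $g$, the $e_q$ and the $v_q$ from the characteristic exponents by the formulas above, with $e_0=v_0=n$. Then the $v_q$ increase and $v_q\equiv\beta_q \bmod e_{q-1}$, whence $\gcd(v_0,\ldots,v_q)=e_q$. The minimal polynomial $h_q\in k[[X]][Y]$ of $\eta_q(t)=\sum_{i<\beta_q}a_it^i$ has degree $n/e_{q-1}$, and $h_q^{e_{q-1}}=\prod_\zeta(Y-\eta_q(\zeta t))$. As $\ord(y(t)-\eta_q(\zeta t))=\min\{\beta_q,\ord d_\zeta\}$, we get $I(f,h_q)=v_q$ from (\ref{sum}). The products $h_1^{j_1}\cdots h_g^{j_g}$, with $0\leqslant j_q<e_{q-1}/e_q$, are monic of degrees $0,\ldots,n-1$, so they form a $k[[X]]$-basis of $\R/\langle f\rangle$. Their values are pairwise incongruent modulo $n$. Hence $v_0,\ldots,v_g$ generate $S(f)$, and they do so minimally because they increase while the $e_q$ strictly decrease.
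\end{remark}

We can now prove the theorem. Part (i) is known: it goes back to Kuo and Lu \cite{K-L} and to Merle \cite{Me}, and is in \cite{GB-P1} for $p\nmid n$. We reprove it, since both parts are read off the same initial form. Expanding $f$ around an arc is also a standard device (cf. \cite{K-L}, \cite{K-P}). \medskip

\noindent{\bf Proof of Theorem \ref{key}:} Replacing $y(t)$ by one of the $y(\zeta t)$, we may assume that $y(t)$ is a root of $f$ nearest to $z$. That is, if
\[
w=z-y(t) \quad \hbox{and} \quad \rho=\ord w,
\]
then $w+d_\zeta=z-y(\zeta t)$ has order at most $\rho$ for all $\zeta$. By the ultrametric inequality, this means that
\begin{equation}\label{nearest}
\ord(w+d_\zeta)=\min\{\rho,\ord d_\zeta\}, \qquad \hbox{for all } \zeta.
\end{equation}
The roots in (\ref{factor}) are simple, so $z$ is not one of them, and $0<\rho<\infty$. Consider
\[
F(t,W)=f(t^n,\,y(t)+W)=(\hbox{unit})\cdot\prod_{\zeta^n=1}(W+d_\zeta)\ \in k[[t,W]].
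\]
Since $f_Y(z)=0$, the chain rule gives
\begin{equation}\label{chain}
F(t,w)=f(z), \qquad F_W(t,w)=0, \qquad tF_t(t,w)=nXf_X(z).
\end{equation}

Give the monomial $t^iW^j$ the weight $i+\rho j$, which is the order of its value at $W=w$. The initial form of $F$, that is, its part of lowest weight, is the product of the initial forms of the factors. By (\ref{nearest}), its weight is
\begin{equation}\label{weight}
\sum_{\zeta^n=1}\min\{\rho,\ord d_\zeta\}=\ord F(t,w)=N.
\end{equation}

(i) Suppose that $\rho$ is not a characteristic exponent. Then $\rho\neq\ord d_\zeta$ for all $\zeta$, so the initial form of each factor $W+d_\zeta$ is a monomial. Hence the initial form of $F$ is a monomial $\alpha t^iW^m$, where $\alpha\in k^*$ and $m=\#\{\zeta;\ \ord d_\zeta>\rho\}$. It follows that
\[
WF_W=m\alpha\, t^iW^m+(\hbox{terms of weight}>N).
\]
By (\ref{count}), $m$ divides $n$, so $m\alpha\neq0$. Therefore $wF_W(t,w)$ has order $N<\infty$, contrary to (\ref{chain}). Thus $\rho=\beta_q$ for some $q$, and $N=e_{q-1}v_q$ by (\ref{weight}) and (\ref{sum}). \smallskip

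(ii) We now know that $\rho$ and $N$ are integers, so they have images in $k$. The operator $t\partial_t+\rho W\partial_W$ multiplies each monomial by its weight. This gives Euler's identity in the form
\[
tF_t+\rho WF_W-NF=(\hbox{terms of weight}>N).
\]
Put $W=w$. The right hand side then has order greater than $N$, and by (\ref{chain}) the left hand side becomes $nXf_X(z)-Nf(z)$. \cqd

\end{document}
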